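\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathrm R}
\newcommand{\et}{\text{\'et}}
\newcommand{\zar}{\text{Zar}}
\newcommand{\ctau}{{}^{c}\tau}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
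\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Refined unramified cohomology in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrou and Schreieder identified the refined unramified cohomology of a smooth variety over a field with the Zariski hypercohomology of a truncated pushforward. We extend this to all unramified regular schemes and to coefficients $\Z/m(n)$, where $m$ need not be invertible. The same holds for smooth schemes over any Dedekind base, up to an exception of Grunwald--Wang type, which does occur. In particular, we prove the Gersten conjecture for $p$-adic \'etale Tate twists in the Zariski topology in these cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Noetherian scheme of finite dimension, let $\pi:X_{\et}\to X_{\zar}$ be the change of topology, and let $K$ be a complex of \'etale sheaves on $X$. Write $H^i(F_jX,K)$ for the direct limit of the groups $H^i(U,K)$, where $U$ runs through the open subsets that contain all points of codimension at most $j$. Schreieder's refined unramified cohomology groups \cite{Sch23} are
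$$
H^i_{j,nr}(X,K):=\im\big(H^i(F_{j+1}X,K)\to H^i(F_jX,K)\big).
$$
They interpolate between unramified and ordinary cohomology. There is always a comparison map
\begin{equation}\label{eq:rho}
\rho:H^i(X_{\zar},\tau_{\geq s}\R\pi_*K)\longrightarrow H^i_{i-s,nr}(X,K),
\end{equation}
see Section \ref{sec:cousin}. Confirming a conjecture of Kok and Zhou \cite{KZ23}, Alexandrou and Schreieder \cite[Theorem 1.2]{AS24} showed that $\rho$ is an isomorphism for the standard cohomology theories on smooth varieties over a field. The case $i=s$ goes back to Bloch and Ogus \cite{BO74}.

In this paper we remove the ground field. On an arithmetic scheme the natural coefficients are the complexes $\Z/m(n)=\bigoplus_{p^r\| m}\Z/p^r(n)$, where $\Z/p^r(n)$ is the syntomic complex of Bhatt and Lurie \cite{BL22}. This complex is $\mu_{p^r}^{\otimes n}$ where $p$ is invertible and $W_r\Omega^n_{\log}[-n]$ on regular $\F_p$-schemes. On smooth schemes in mixed characteristic it is the $p$-adic \'etale Tate twist of \cite{Gei04,Sat07}, see \cite{BM23}.

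A regular local ring $(R,\mathfrak m)$ is \emph{unramified} if it contains a field or if its residue characteristic does not lie in $\mathfrak m^2$. A morphism is \emph{regular} if it is flat with geometrically regular fibres; smooth morphisms are regular. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a regular Noetherian scheme of finite dimension and let $m\geq 1$, $n\geq 0$ and $i,s$ be integers. Then \eqref{eq:rho} is an isomorphism
$$
H^i(X_{\zar},\tau_{\geq s}\R\pi_*\Z/m(n))\simeq H^i_{i-s,nr}(X,\Z/m(n))
$$
in each of the following cases.
\begin{enumerate}[label=\rm(\alph*)]
\item All local rings of $X$ are unramified; for instance, $X$ is smooth over $\Z$.
\item $X$ has a regular morphism to a Dedekind scheme $B$, and we are not in the following special case: $8\mid m$, the integer $s-n$ is even and positive, and $B$ has a ramified local ring $V$ of mixed characteristic $(0,2)$ such that $E(\mu_{2^r})/E$ is not cyclic, where $E=\Frac V^h$ and $2^r\| m$.
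\end{enumerate}
\end{theorem}

One might hope for the same statement on all regular schemes. This is false, and neither restriction can simply be omitted.

\begin{proposition}\label{prop:examples}
For $i=s=2$, the map $\rho$ is not injective in the following cases.
\begin{enumerate}[label=\rm(\alph*)]
\item $X=\Spec\Z_{(2)}[\sqrt3]$ and $K=\Z/8$.
\item $p$ is any odd prime, $X$ is a certain ramified regular local scheme of dimension two, and $K=\Z/p(n)$ for a suitable $n$.
\end{enumerate}
\end{proposition}

The first example comes from Wang's counterexample to Grunwald's theorem \cite{Wan48}. The second is modelled on Feld's example in $K$-theory with finite coefficients \cite{Fel26}. We do not classify the ramified regular schemes on which $\rho$ is an isomorphism; in particular, we do not treat semistable schemes.

The proof in \cite{AS24} starts from known cases of the Gersten conjecture. Here that conjecture has to be established, and we obtain the following.

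\begin{corollary}\label{cor:gersten}
Let $X$ be as in Theorem \ref{thm:main}(a), or let $X$ be regular over a Dedekind scheme and $8\nmid m$. Then for all $q$ and $n\geq0$ the following complex of Zariski sheaves is exact:
$$
0\to \R^q\pi_*\Z/m(n)\to\bigoplus_{x\in X^{(0)}}\iota_{x*}H^q_x(\Z/m(n))\to\bigoplus_{x\in X^{(1)}}\iota_{x*}H^{q+1}_x(\Z/m(n))\to\cdots .
$$
\end{corollary}

For smooth schemes over a discrete valuation ring, this was known if $m$ is invertible or if $q\leq n$, see \cite{Gei04} and also \cite{GT25}. Sakagaito \cite{Sak20} has partial results for $q=n+1$. For $p$-torsion coefficients and arbitrary $q$, the closest result is due to L\"uders \cite{Lud24}, who proved exactness in the Nisnevich topology over a henselian discrete valuation ring with perfect residue field. The two topologies behave differently. For $q>n+1$ the Nisnevich stalks of the first term vanish along the special fibre, while the Zariski stalks need not. In particular, the failure in Proposition \ref{prop:examples}(a) disappears after henselization.

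The value $s=n+1$ is never special. Hence \cite[Corollaries 1.3 and 1.4]{AS24} extend to any Dedekind base. Below, $H_M$ and $H_L$ denote motivic and \'etale motivic cohomology.

\begin{corollary}\label{cor:motivic}
Let $X$ be smooth over a Dedekind domain of characteristic zero. For all $m\geq1$ and $n\geq 0$ there are long exact sequences
\begin{align*}
\cdots\to H^i_M(X,\Z/m(n))\to H^i_L(X,\Z/m(n))&\to H^i_{i-n-1,nr}(X,\Z/m(n))\to\cdots,\\
\cdots\to H^i_M(X,\Z(n))\to H^i_L(X,\Z(n))&\to H^{i-1}_{i-n-2,nr}(X,\Q/\Z(n))\to\cdots.
\end{align*}
\end{corollary}

Our method applies to other coefficients as well. For a Noetherian base scheme $S$ of finite dimension, we consider the following complexes $K$ on $S$-schemes:
\begin{enumerate}
\item\label{ex:etale} the pullback of a bounded below complex on $S_{\et}$ with torsion cohomology sheaves, with no condition on the order of the torsion;
\item\label{ex:syn} the complex $\Z/m(n)$, where $S$ is regular, $m\geq 1$ and $n\geq0$;
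\item\label{ex:dR} the relative de Rham complex $\Omega^\bullet_{-/S}$.
\end{enumerate}
Over a Dedekind base, a single sheaf accounts for the whole defect of $\rho$.

\begin{theorem}\label{thm:defect}
Let $X\to B$ be a regular morphism to a Dedekind scheme and let $K$ be as in \eqref{ex:etale}--\eqref{ex:dR} with $S=B$. Let $\N^s\subset\R^s\pi_*K$ be the subsheaf of sections that vanish on the generic fibre. Then there is a long exact sequence
\begin{multline*}
\cdots\to H^{i-s}(X_{\zar},\N^s)\to H^i(X_{\zar},\tau_{\geq s}\R\pi_*K)\\
\xrightarrow{\ \rho\ } H^i_{i-s,nr}(X,K)\to H^{i-s+1}(X_{\zar},\N^s)\to\cdots.
\end{multline*}
If $X$ is smooth over $B$, then $\N^s=0$ if and only if $H^s(V,K)\to H^s(\Frac V,K)$ is injective for the local rings $V$ of $X$ at the generic points of the closed fibres.
\end{theorem}

Pullbacks, constructed over a field in \cite[Corollary 1.6]{AS24}, therefore exist even when $\rho$ is not an isomorphism.

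\begin{corollary}\label{cor:pullback}
In the setting of Theorem \ref{thm:defect}, the groups $H^i_{j,nr}(X,K)$ are contravariantly functorial for all $B$-morphisms. The groups $H^i_{j,nr}(X,\Z/m(n))$ are contravariantly functorial for all morphisms between schemes as in Theorem \ref{thm:main}(a). In both cases the pullbacks are compatible with those on $H^i$.
\end{corollary}

These results are deduced from two more general theorems. The first is an effacement theorem in the Zariski topology over an arbitrary base. We write $X_x=\Spec\OO_{X,x}$, and $H^i_{\geq c}$ denotes cohomology with supports in codimension at least $c$.

\begin{theorem}\label{thm:efface}
Let $X$ be a smooth $S$-scheme and let $K$ be as in \eqref{ex:etale}--\eqref{ex:dR}. Let $x\in X$ and let $\eta$ be the generic point of the component through $x$ of the fibre of $X\to S$. If $c\geq 0$ and $Z\subset X_x$ is closed of codimension at least $c+1$ with $\eta\notin Z$, then
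$$
H^i_Z(X_x,K)\longrightarrow H^i_{\geq c}(X_x,K)
$$
is zero for all $i$. Moreover, $\rho$ is an isomorphism for all $i,s$ on all open subsets of $X$ if and only if it is an isomorphism for all $i,s$ on the local schemes at the generic points of the fibres.
\end{theorem}

Reduction to the generic points of the fibres was introduced by Gillet and Levine \cite{GL87} for $K$-theory. For theories that are not $\A^1$-invariant one uses Gabber's method \cite{Gab94,CTHK97}, which needs a projection that is finite on the support. Over a base of positive dimension, the available presentation lemmas achieve this only Nisnevich locally, see \cite{SS19,Lud24,BK25}. We work with quasi-finite supports instead. A class with such a support has a residue along the missing boundary. We cancel this residue against that of a second class, obtained from the first by a change of coordinate that is very close to the identity along the boundary but moves the support away from $x$.

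The second theorem removes the hypothesis from the axiomatic result \cite[Theorem 1.8]{AS24} and gives its converse.

\begin{theorem}\label{thm:cousin}
Let $X$ be a Noetherian scheme of finite dimension and let $K\in D(X_{\zar},\Z)$ be arbitrary. There is a natural morphism $\tau_{\geq s}K\to\ctau_{\geq s}K$, compatible with restriction to open subsets and to local schemes, with canonical isomorphisms
$$
H^i(X_{\zar},\ctau_{\geq s}K)\simeq H^i_{i-s,nr}(X,K).
$$
This morphism is an isomorphism for all $s$ if and only if $K$ has the Gersten property (see Section \ref{sec:notation}) at every point.
\end{theorem}

This part of the paper is formal. The functor $\ctau_{\geq s}$ is the perverse truncation for the codimension function \cite{Gab04}, and we adapt the argument of \cite[Section 3]{AS24}. For related links between coniveau and perverse $t$-structures, see \cite{Bon14}.

\section{Notation, conventions, and preliminaries}\label{sec:notation}

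The schemes called $X$, $S$ and $B$ are Noetherian of finite dimension. A Dedekind scheme is a connected regular scheme of dimension at most one, so spectra of fields are allowed. We put $\codim x=\dim\OO_{X,x}$ and denote the set of points of codimension $j$ by $X^{(j)}$. The codimension of a closed subset is the minimum of the codimensions of its points. We write $H^i_x(K)$ for the cohomology of $X_x$ with support in the closed point, and we omit $K$ when it is clear.

For $K\in D(X_{\zar},\Z)$ we have the usual long exact sequences, cf.\ \cite[\S1]{CTHK97}:
\begin{gather}
\cdots\to H^i_{\geq j+1}(X)\to H^i(X)\to H^i(F_jX)\to H^{i+1}_{\geq j+1}(X)\to\cdots,\label{eq:les1}\\
\cdots\to\bigoplus_{x\in X^{(j)}}H^i_x(K)\to H^i(F_jX)\to H^i(F_{j-1}X)\to\cdots.\label{eq:les2}
\end{gather}
We say that $K$ has the \emph{Gersten property} at $x$ if the maps
$$
e_c:H^*_{\geq c+1}(X_x)\longrightarrow H^*_{\geq c}(X_x)
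$$
vanish for all $c\geq0$. This holds at all points if and only if the Cousin complexes are resolutions of the sheaves $\mathcal H^q(K)$, cf.\ \cite[\S\S1--2]{CTHK97}. For \'etale complexes these notions refer to $\R\pi_*K$.

We use Grothendieck's vanishing theorem in the following form.
\begin{enumerate}[label=(V)]
\item If the cohomology sheaves of $L$ vanish in degrees $\geq s+a$ and have zero stalks at all points of codimension $<a$, then $H^b_x(L)=0$ for all $x$ and all $b\geq s+\codim x$.
\end{enumerate}
Indeed, on $X_x$ these sheaves are filtered colimits of sheaves supported on closed subsets of dimension at most $\codim x-a$.

We need three facts on syntomic complexes. Here $j$ is the inclusion of the locus where $p$ is invertible.
\begin{enumerate}[label=(S\arabic*)]
\item The functor $\R\Gamma(-,\Z/p^r(n))$ satisfies \'etale descent, commutes with filtered colimits of rings, and satisfies the projective bundle formula \cite[Proposition 8.4.6, Corollary 8.4.11, Theorem 9.1.1]{BL22}.
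\item For a ring $A$, the complex $\R\Gamma(A,\Z/p^r(n))$ is functorially an extension of the syntomic complex of the $p$-adic formal spectrum of $A$ by $\R\Gamma(A_{\et},j_!\mu_{p^r}^{\otimes n})$. The former is, modulo $p^r$, the fibre of a map between two steps of the Nygaard filtration on Nygaard-completed prismatic cohomology. The graded pieces of that filtration are finite extensions of shifts of the $p$-completed complexes $\bigwedge^aL_{A/\Z}$. See \cite[\S8.4, Proposition 7.4.6, Remark 5.5.8]{BL22}.
\item On a regular scheme flat over $\Z$, the complex $\Z/p^r(n)$ lies in degrees $[0,n]$. The map $\Z/p^r(n)\to\R j_*\mu_{p^r}^{\otimes n}$ is an isomorphism on \'etale cohomology sheaves in degrees $<n$. In degree $n$ it is injective, with image generated by symbols of units \cite[Theorem 1.8]{BM23}.
\end{enumerate}

Finally, let $E$ be a field of characteristic zero. For a Galois module $P$ we put $P(q)=P\otimes^{\mathbb L}\Z(q)_{\et}$, where $\Z(q)$ is the motivic complex. If $mP=0$, then $P(q)=P\otimes\mu_m^{\otimes q}$. If $P$ is the permutation module attached to a finite extension $L/E$, then Shapiro's lemma and the norm residue theorem \cite{Voe11} give
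\begin{equation}\label{eq:H90}
H^q(E,P(q))=K^M_q(L)\qquad\text{and}\qquad H^{q+1}(E,P(q))=0,
\end{equation}
compatibly with products and transfers.

\section{Proof of Theorem \ref{thm:cousin}}\label{sec:cousin}

The following lemma isolates what is needed for the argument of \cite[Section 3]{AS24}.

\begin{lemma}\label{lem:recognition}
Let $L\to K\to M$ be an exact triangle in $D(X_{\zar},\Z)$ such that for all $x\in X$,
\begin{equation}\label{eq:conditions}
H^b_x(L)=0\ \text{ for } b\geq s+\codim x,\qquad H^b_x(M)=0\ \text{ for } b<s+\codim x.
\end{equation}
Then $H^i(X,M)\simeq H^i_{i-s,nr}(X,K)$ canonically, and compatibly with the maps from $H^i(X,K)$.
\end{lemma}

\begin{proof}
Put $j=i-s$. By \eqref{eq:les2} and induction on $a$, we have $H^b(F_aX,L)=0$ for $b\geq s+a$. Hence $H^i(F_aX,K)\to H^i(F_aX,M)$ is bijective for $a=j$ and surjective for $a=j+1$. This gives $H^i_{j,nr}(X,K)\simeq H^i_{j,nr}(X,M)$.

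Again by \eqref{eq:les2}, the map $H^i(F_aX,M)\to H^i(F_{a-1}X,M)$ is injective for $a=j+1$ and bijective for $a\geq j+2$. As $X$ has finite dimension, $H^i(X,M)\simeq H^i_{j,nr}(X,M)$.
\end{proof}

\begin{lemma}\label{lem:local}
For $j\geq0$, consider the map $r_j:H^*(X_x)\to H^*_{j,nr}(X_x)$. It is injective if $e_j=0$ and surjective if $e_{j+1}=0$. Conversely, if all $r_j$ are bijective, then all $e_c$ vanish.
\end{lemma}

\begin{proof}
We use \eqref{eq:les1}. The kernel of $r_j$ is the image of $H^*_{\geq j+1}(X_x)\to H^*(X_x)$, and this map factors through $e_j$. If $\alpha\in H^i(F_{j+1}X_x)$ has boundary $\partial\alpha\in H^{i+1}_{\geq j+2}(X_x)$, then its restriction to $F_jX_x$ extends to $X_x$ if and only if $e_{j+1}(\partial\alpha)=0$. This proves the first assertion.

Conversely, injectivity of $r_0$ gives $e_0=0$. Every element of $H^{i+1}_{\geq j+2}(X_x)$ is then of the form $\partial\alpha$, and so surjectivity of $r_j$ gives $e_{j+1}=0$.
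\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cousin}]
Let $\underline\Gamma_{\geq a}$ denote the subsheaf of sections with support in codimension at least $a$. Put $M_{-1}=K$, and for $0\leq a\leq d=\dim X$ define
$$
L_a=\tau_{<s+a}\R\underline\Gamma_{\geq a}M_{a-1},\qquad M_a=\operatorname{cone}(L_a\to M_{a-1}).
$$
Then $M_0=\tau_{\geq s}K$, and we set $\ctau_{\geq s}K=M_d$. The construction commutes with restriction to open subsets and to local schemes.

The fibre of $K\to M_d$ is an iterated extension of the $L_a$, so it satisfies the first condition in \eqref{eq:conditions} by (V). Let $x$ have codimension $a$. On $X_x$, the complexes $L_{a'}$ with $a'>a$ vanish, and $\R\underline\Gamma_{\geq a}M_{a-1}$ is the complex $\R\Gamma_x(M_{a-1})$ placed at the closed point. Thus $\R\Gamma_x(M_d)=\tau_{\geq s+a}\R\Gamma_x(M_{a-1})$, which is the second condition. Lemma \ref{lem:recognition} now gives the asserted isomorphism.

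Apply this to $X_x$. We find that the stalk of $\tau_{\geq s}K\to\ctau_{\geq s}K$ at $x$ in degree $i\geq s$ is
\begin{equation}\label{eq:stalk}
r_{i-s}:H^i(X_x)\longrightarrow H^i_{i-s,nr}(X_x),
\end{equation}
and that both stalks vanish in degrees $i<s$. The last assertion follows from Lemma \ref{lem:local}.
\end{proof}

We define $\rho$ as the map induced by $\tau_{\geq s}\to\ctau_{\geq s}$. Explicitly, it is the restriction to $H^i(F_{i-s}X,\tau_{\geq s}K)\simeq H^i(F_{i-s}X,K)$, as in \cite{AS24}. On a local scheme and for $i\geq s$, it is the map \eqref{eq:stalk}.

\section{Proof of Theorem \ref{thm:efface}}

Throughout this section, $K$ is as in \eqref{ex:etale}--\eqref{ex:dR}. Its cohomology with supports satisfies \'etale excision, commutes with filtered colimits of rings, and has traces for finite \'etale morphisms. Beyond this we will only use the following two properties. The first is Gabber's, see \cite{CTHK97}. The second is an analogue of Vorst's localization theorem for $NK$-groups \cite{Vor79}, and it replaces $\A^1$-invariance.

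\begin{lemma}\label{lem:axioms}
Let $T=\Spec A$ be a localization of an affine scheme that is smooth over $S$.
\begin{enumerate}
\item[\rm(P)] Let $W\subset T$ be closed. A class in $H^i_{\PP^1_W}(\PP^1_T)$ that vanishes along the section at infinity restricts to zero in $H^i_{\A^1_W}(\A^1_T)$.
\item[\rm(N)] Let $g\in A$ and let $Y\subset V(g)$ be closed. Let $u$ be the coordinate on $\A^1_T$. A class in $H^i_{\A^1_Y}(\A^1_T)$ that vanishes along the zero section is killed by pullback along $u\mapsto g^Nu$ for $N\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a limit argument, we may assume that $T$ is smooth over $S$.

(P) It suffices to write every class as the sum of a pullback from $T$ and a product with $c_1(\OO(1))$, because $\OO(1)$ is trivial at infinity and on $\A^1_T$. In cases \eqref{ex:syn} and \eqref{ex:dR}, this follows from the projective bundle formula for $T$ and $T\setminus W$.

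In case \eqref{ex:etale} we have $K=\varinjlim K\otimes^{\mathbb L}\Z/m[-1]$, so we may assume that $K$ is a complex of $\Z/\ell^r$-modules for a prime $\ell$. Let $j:T[1/\ell]\to T$ and $h:\PP^1_T\to T$ be the natural maps. Where $\ell$ is invertible, $\Z/\ell^r\otimes^{\mathbb L}\Gm=\mu_{\ell^r}[1]$. Therefore the product with $\OO(1)\in H^1(\PP^1_T,\Gm)$ defines a morphism $h^*j_!j^*K(-1)[-2]\to h^*j_!j^*K\to h^*K$. The resulting map
$$
K\oplus j_!j^*K(-1)[-2]\longrightarrow\R h_*h^*K
$$
is an isomorphism, by proper base change and the cohomology of $\PP^1$ over an algebraically closed field. Applying $H^i_W(T,-)$ gives the claim.

(N) Consider the colimit along $u\mapsto gu$,
$$
A'=\varinjlim\big(A[u]\to A[u]\to\cdots\big)=A\oplus J,\qquad J=uA_g[u].
$$
It suffices to show that the augmentation $A'\to A$ induces an isomorphism on cohomology with supports over $Y$. If this holds for $Y=V(g)$ and all affine $T$, then by Mayer--Vietoris it holds with supports in $V(g)$ over every open subset of $T$. The general case follows by comparing $T$ and $T\setminus Y$. So we must show that $\R\Gamma(-,K)$ sends
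\begin{equation}\label{eq:square}
\begin{array}{ccc}
A'&\longrightarrow&A\\
\downarrow&&\downarrow\\
A'_g=A_g[u]&\longrightarrow&A_g
\end{array}
\end{equation}
to a homotopy cartesian square.

Both horizontal maps are surjective with kernel $J$, so \eqref{eq:square} is a Milnor square. \'Etale cohomology with coefficients in a torsion sheaf pulled back from $\Spec A$ sends Milnor squares to cartesian squares \cite[Theorem 5.4]{BM21}. As $K$ is bounded below, this settles case \eqref{ex:etale}.

The algebra $A'$ is ind-smooth over $A$, and $g$ acts invertibly on $J$ and on $\Omega^1_{A'/A}=A_g[u]\,du$. By the transitivity triangle, $g$ acts invertibly on the cone of $\bigwedge^aL_{A/\Z}\to\bigwedge^aL_{A'/\Z}$. Since $\bigwedge^aL_{-/\Z}$ commutes with localization, it sends \eqref{eq:square} to a cartesian square. The same argument applies to $\Omega^a_{-/S}$. The functors with this property are stable under shifts, extensions and homotopy limits. This settles case \eqref{ex:dR}, and by (S2) and case \eqref{ex:etale} it also settles case \eqref{ex:syn}.
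\end{proof}

Property (N) implies that a class with support is fixed by all changes of coordinate that are close enough to the identity. This is in the spirit of Krasner's lemma and of Berkovich's continuity theorem \cite[\S7]{Ber94}.

\begin{lemma}\label{lem:continuity}
Let $T=\Spec A$ be as above, $W\subset T$ closed, $g\in A[t]$, $Y=V(g)\cap\A^1_W$ and $\beta\in H^i_Y(\A^1_T)$. There is an integer $N\geq2$ with the following property. If $h\in A[t]$ and $\sigma:\A^1_T\to\A^1_T$ is given by $t+g^Nh$, then $Y$ is open and closed in $\sigma^{-1}(Y)$, and the component of $\sigma^*\beta$ with support in $Y$ equals $\beta$.
\end{lemma}

\begin{proof}
Let $\theta:\A^2_T\to\A^1_T$ be given by $t+g^2u$. We have $g(t+g^2u)=g\cdot(1+guw)$ for some $w\in A[t,u]$. Hence $Y\times\A^1$ is open and closed in $\theta^{-1}(Y)$. Let $\tilde\beta$ be the corresponding component of $\theta^*\beta$. For $v\in A[t]$, the pullback of $\tilde\beta$ along the section $u=v$ is the $Y$-component of the pullback of $\beta$ along $t+g^2v$. For $v=0$ this is $\beta$.

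Let $\mathrm{pr}(t,u)=t$, and apply (N) over the base $\A^1_T$ to $\tilde\beta-\mathrm{pr}^*\beta$. We obtain $N_0$ such that $\tilde\beta$ pulls back to $\mathrm{pr}^*\beta$ along $u\mapsto g^{N_0}u$. So $\tilde\beta$ pulls back to $\beta$ along every section $u=g^{N_0}h$, and $N=N_0+2$ has the required property.
\end{proof}

\begin{proposition}\label{prop:line}
Let $T=\Spec A$ be a local scheme of a smooth $S$-scheme, with residue field $k$. Let $O$ be the local scheme of $\A^1_T$ at a closed point $x\in\A^1_k$. Let $W\subset T$ be closed and let $Z\subset\A^1_W$ be closed and finite over $T$. Then the map
$$
H^i_{Z\cap O}(O)\longrightarrow H^i_{O\times_TW}(O)
$$
is zero.
\end{proposition}

\begin{proof}
We may assume that $x\in Z$. We may also assume that there is $a\in k$ such that the translate $x+a$ does not lie in the closed fibre $Z_k$. Indeed, such an element exists as soon as $|k|$ exceeds the number of geometric points of $Z_k$. If $k$ is finite and $\ell$ is a large prime, choose a finite \'etale local cover $T'\to T$ of degree $\ell$. Then $O\times_TT'$ is local, and the assertion over $T'$ shows by a trace argument that the image of our map is killed by $\ell$. Two such primes give the assertion over $T$.

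Let $\alpha\in H^i_{Z\cap O}(O)$. It comes from $H^i_{Z\setminus Y_0}(\A^1_T\setminus Y_0)$ for a closed subset $Y_0\subset Z$, and we may assume that $(Y_0)_k=Z_k\setminus\{x\}$. As $Y_0$ is finite over $T$, Nakayama's lemma provides a monic $g\in A[t]$ that vanishes on $Y_0$ and whose zero set in $\A^1_k$ is $(Y_0)_k$. Put $Y=V(g)\cap\A^1_W$ and replace $Z$ by $Z\cup Y$; this changes neither the set $Z_k$ nor $Z\cap O$. We now have classes
$$
\alpha\in H^i_{Z\setminus Y}(\A^1_T\setminus Y)\qquad\text{and}\qquad\beta:=\partial\alpha\in H^{i+1}_Y(\A^1_T).
$$

Let $N$ be given by Lemma \ref{lem:continuity} for $\beta$, and let $P\in k[t]$ be the minimal polynomial of $x$. Since $g(x)\neq0$, we can choose $h\in A[t]$ such that $\sigma=t+g^Nh$ satisfies, in $k[t]$,
$$
\sigma\equiv t\pmod{g^2}\qquad\text{and}\qquad\sigma\equiv t+a\pmod{P^2}.
$$
All closed points of $Z$ lie in $Z_k$, so $\sigma$ is \'etale along $Z$. Moreover, $\sigma$ is injective on $Z_k$ and induces isomorphisms on the residue fields there. By Nakayama's lemma, $\sigma|_Z$ is a closed immersion. Its image $Z'\subset\A^1_W$ is finite over $T$, contains $Y=\sigma(Y)$, and does not contain $x$.

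There is an open neighbourhood of $Z$ on which $\sigma$ is \'etale and in which the preimage of $Z'$ is $Z$. Excision therefore gives isomorphisms
$$
\sigma^*:H^i_{Z'\setminus Y}(\A^1_T\setminus Y)\xrightarrow{\sim}H^i_{Z\setminus Y}(\A^1_T\setminus Y),\qquad
\sigma^*:H^{i+1}_Y(\A^1_T)\xrightarrow{\sim}H^{i+1}_Y(\A^1_T),
$$
which commute with $\partial$. The second one fixes $\beta$ by Lemma \ref{lem:continuity}. Define $\alpha'$ by $\sigma^*\alpha'=\alpha$. Then $\partial\alpha'=\beta=\partial\alpha$, and so $\alpha-\alpha'$ extends to a class
$$
\gamma\in H^i_{Z\cup Z'}(\A^1_T)=H^i_{Z\cup Z'}(\PP^1_T).
$$
Its support misses the section at infinity. By (P), it maps to zero in $H^i_{\A^1_W}(\A^1_T)$. Finally, $\gamma|_O=\alpha|_O$ because $x\notin Z'$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efface}]
Let $\alpha\in H^i_Z(X_x)$ with $Z\neq\emptyset$. We may assume that $S$ is local and that $x$ lies in the closed fibre $X_0$. After shrinking $X$, the fibre $X_0$ is irreducible, and $\alpha$ is defined on $X$ with support in the closure of $Z$, which we again call $Z$. It suffices to prove the claim at a specialization of $x$, so we may assume that $x$ is closed in $X_0$. Put $U=X_x$ and $d=\dim X_0\geq1$, and give $Z$ the reduced structure.

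We apply Gabber's presentation lemma to the proper closed subset $Z\cap X_0\subset X_0$, see \cite[Theorem 3.1.1]{CTHK97} and, for finite fields, \cite[Theorem 1.1]{HK20}. On a neighbourhood of $x$ in $X_0$, it gives an \'etale map to $\A^{d-1}\times\A^1$ under which $Z\cap X_0$ is immersed and is quasi-finite over $\A^{d-1}$. Lift the coordinates to $\OO_{X,x}$, and let $T$ be the local scheme of $\A^{d-1}_S$ at the image of $x$. After base change to $T$ and shrinking, $X$ is affine, $Z$ is quasi-finite over $T$, and we have an \'etale map $t:X\to\A^1_T$ with trivial residue field extension at $x$. Replacing $t$ by $t+1$ if necessary, we may assume that $x'=t(x)$ is not the origin of the closed fibre. Let $O$ be the local scheme of $\A^1_T$ at $x'$.

By Zariski's main theorem, $Z$ is open and dense in a finite $T$-scheme $\overline Z$. By the Chinese remainder theorem, there is a function $b$ on $\overline Z$ that is congruent to $t$ modulo the square of the maximal ideal of $x$ and vanishes at all other closed points. After changing $t$ by an element of $\mathfrak m_x^2\subset\OO_{X,x}$, we have $t=b$ on $Z\cap U$. The map $t:U\to O$ is still essentially \'etale with trivial residue field extension.

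The point $x$ is the only preimage of $x'$ under the finite map $b:\overline Z\to\A^1_T$. Hence $\overline Z\times_{\A^1_T}O=Z\cap U$. This scheme is finite and unramified over $O$ with the same residue field. It is thus isomorphic to $Z_1\cap O$, where $Z_1=b(\overline Z)$ is finite over $T$. The preimage of $Z_1\cap O$ in $U$ is local and essentially \'etale over $Z_1\cap O$, and it has the section $Z\cap U$. So it equals $Z\cap U$, and excision gives
$$
t^*:H^i_{Z_1\cap O}(O)\xrightarrow{\sim}H^i_{Z\cap U}(U).
$$

Let $W\subset T$ be the image of $\overline Z$. By Proposition \ref{prop:line}, $\alpha$ vanishes in $H^i_{U\times_TW}(U)$. Each generic point $w$ of $W$ is the image of a point $z\in Z$. As $X\to T$ is flat of relative dimension one, $\codim w\geq\codim z-1\geq c$. By flatness, $U\times_TW$ has codimension at least $c$. This proves the first assertion.

For the second, Theorem \ref{thm:cousin} and Lemma \ref{lem:local} reduce us to showing that the Gersten property at $\eta$ implies the one at $x$. Let $\alpha\in H^i_Z(X_x)$, where $Z$ is any closed subset of codimension at least $c+1$. By assumption, $\alpha$ vanishes in $H^i_{W_\eta}(X_\eta)$ for a closed subset $W_\eta\supset Z\cap X_\eta$ of codimension at least $c$. Put $W=Z\cup\overline{W_\eta}\subset X_x$. The image of $\alpha$ in $H^i_W(X_x)$ vanishes near $\eta$, so it comes from $H^i_{Z'}(X_x)$ for a closed subset $Z'\subset W$ with $\eta\notin Z'$. Every point of $Z'$ lies in $Z$ or is a proper specialization of a point of $W_\eta$. Thus $Z'$ has codimension at least $c+1$, and the first assertion shows that $\alpha$ vanishes in $H^i_{\geq c}(X_x)$.
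\end{proof}

\section{Proof of Theorem \ref{thm:defect}}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Let $M_X$ be the cone of $\N^s[-s]\to\tau_{\geq s}\R\pi_*K$. If a complex $I$ of sheaves on the big Zariski site represents $\R\pi_*K$, then
\begin{equation}\label{eq:M}
M_X=\big[I^s/\tilde\N^s\to I^{s+1}\to\cdots\big],
\end{equation}
where $\tilde\N^s$ is the sheaf of cocycles whose class lies in $\N^s$. Since $B$-morphisms preserve generic fibres, $M_X$ is functorial in $X$. By (V), the fibre of $\R\pi_*K\to M_X$ satisfies the first condition in \eqref{eq:conditions}. The exact sequence will thus follow from Lemma \ref{lem:recognition} once we show that
\begin{equation}\label{eq:depth}
H^b_x(M_X)=0\qquad\text{for all } x\in X \text{ and } b<s+\codim x.
\end{equation}

Assume first that $X$ is smooth over $B$. The generic points of the fibres have codimension at most one. So Theorem \ref{thm:efface} gives $e_c=0$ for $c\geq1$ at every point, and $e_0=0$ at the points of the generic fibre. The latter shows that $\N^s$ is the sheaf of generically trivial sections. By Lemma \ref{lem:local}, the map \eqref{eq:stalk} is bijective for $i>s$, and surjective with kernel $\N^s_x$ for $i=s$. Hence $M_X\simeq\ctau_{\geq s}\R\pi_*K$, which implies \eqref{eq:depth}. Moreover, Theorem \ref{thm:efface} with $c=0$ shows that $H^s(X_x)\to H^s(X_\eta)$ is injective. Thus $\N^s_x$ injects into $\N^s_\eta$, which proves the last assertion of the theorem.

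In general we use Popescu's theorem \cite[Tag 07GC]{Stacks}, following an idea of Panin \cite{Pan03}. It presents $\OO_{X,x}$ as a filtered colimit, along local homomorphisms, of local rings $R_\lambda$ of smooth $B$-schemes. Put $U_\lambda=\Spec R_\lambda$. Cohomology commutes with such colimits and the generic fibres are quasi-compact. Hence $\N^s$ and $M_X$ on $X_x$ are the colimits of the pullbacks of the corresponding objects on the $U_\lambda$.

Let $t_1,\dots,t_c$ be a regular system of parameters of $\OO_{X,x}$ and lift it to $R_\lambda$ for large $\lambda$. The lifts are linearly independent in the cotangent space of $R_\lambda$, because their images are so in that of $\OO_{X,x}$. So they cut out a closed subset $Z_\lambda\subset U_\lambda$ of codimension $c$. By \eqref{eq:depth} for $U_\lambda$ and by \eqref{eq:les2} with supports in $Z_\lambda$, we have $H^b_{Z_\lambda}(U_\lambda,M_{U_\lambda})=0$ for $b<s+c$. Passing to the colimit gives \eqref{eq:depth}.
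\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to study discrete valuation rings. Let $V$ be one of mixed characteristic $(0,p)$, with residue field $k$, fraction field $F$ and henselization $V^h$. Put $E=\Frac V^h$. Let $\ell$ be any prime, and write $H^q(-)$ for cohomology with coefficients in $\Z/\ell^r(n)$, where $n\geq0$. If $H^s(V^h)\to H^s(E)$ is injective, then the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
\ker\big(H^s(V)\to H^s(F)\big)\simeq\coker\big(H^{s-1}(F)\oplus H^{s-1}(V^h)\to H^{s-1}(E)\big).
\end{equation}
We are thus led to a Grunwald--Wang problem in arbitrary degree. For $q\geq1$, call a class in $H^q(E)$ \emph{decomposable} if it is a sum of classes $\cor_{L/E}(\xi\cup(a))$, where $L/E$ is finite, $\xi\in H^{q-1}(L,\mu_{\ell^r}^{\otimes(n-1)})$ and $a\in L^\times$.

\begin{lemma}\label{lem:approx}
Decomposable classes lie in the image of $H^q(F)\to H^q(E)$.
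\end{lemma}

\begin{proof}
Let $L,\xi,a$ be as above. Since $L$ is algebraic over $F$, the class $\xi$ comes from a class $\xi_0$ over a finite subextension $L_0/F$, and we may assume that $L_0E=L$. Then $L_0\otimes_FE=L\times L_1\times\dots\times L_e$ is the product of the henselizations of $L_0$ at the valuations above $V$. By weak approximation, there is $b\in L_0^\times$ such that $b/a$ is an $\ell^r$-th power in $L$ and $b$ is an $\ell^r$-th power in $L_1,\dots,L_e$. The class $\cor_{L_0/F}(\xi_0\cup(b))$ restricts to $\cor_{L/E}(\xi\cup(a))$.
\end{proof}

The next lemma is essentially known; compare \cite{Mer85,Kah93}. The proof uses the coflasque resolutions of \cite{CTS77}.

\begin{lemma}\label{lem:cyclic}
Let $q\geq1$. If the Galois group of $E$ acts on $M=\mu_{\ell^r}^{\otimes(n-q)}$ through a cyclic group $G$, then every class in $H^q(E)$ is decomposable.
\end{lemma}

\begin{proof}
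Let $P=\bigoplus_{H\subset G}\bigoplus_{v\in M^H}\Z[G/H]$, and let $C$ be the kernel of the tautological surjection $P\to M$. Then $H^1(H,C)=0$ for all subgroups $H\subset G$. As $G$ is cyclic, such a lattice is a direct summand of a permutation lattice, by a theorem of Endo and Miyata, see \cite{EM75} or \cite[Proposition 2]{CTS77}. So $H^{q+1}(E,C(q))=0$ by \eqref{eq:H90}, and
$$
H^q(E,P(q))\longrightarrow H^q(E,M(q))=H^q(E)
$$
is surjective. By \eqref{eq:H90} again, its image is generated by classes $\cor_{L/E}(v\cup\{a_1,\dots,a_q\})$, which are decomposable.
\end{proof}

The cyclicity assumption fails for $\ell=2$ and $V=\Z_{(2)}$, and so does weak approximation for $H^1(-,\Z/8)$. Nevertheless, the cokernel in \eqref{eq:MV} vanishes whenever $V$ is unramified.

\begin{lemma}\label{lem:two}
Assume that $\ell=2$ is a uniformizer of $V$, that $r\geq3$, and that $n-q$ is odd. If $q\geq2$, then every class in $H^q(E)$ is decomposable. If $(q,n)=(1,0)$, then $H^1(E)$ is generated by decomposable classes and the image of $H^1(V^h)$.
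\end{lemma}

\begin{proof}
Put $M=\mu_{2^r}^{\otimes(n-q)}$ and $L=E(\mu_{2^r})$. The extension $L/E$ is totally ramified with group $G=(\Z/2^r)^\times=\langle\iota\rangle\times\Gamma$, where $\iota=-1$ and $\Gamma=\langle5\rangle$ has order $2^{r-2}$. Let $L^+$ be the fixed field of $\iota$, and write $N$ for norms from $L$ to $L^+$. As $n-q$ is odd, $\iota$ acts on $M$ by $-1$, and some generator $\gamma$ of $\Gamma$ acts by $5$. In this proof we tacitly localize all abelian groups at $2$.

\emph{Step 1.} The module $Q=\Z[G]/(1+\iota)\simeq(1-\iota)\Z[G]$ sits in exact sequences
\begin{equation}\label{eq:Q}
0\to\Z[G/\iota]\to\Z[G]\to Q\to0,\qquad 0\to Q\to\Z[G]\to\Z[G/\iota]\to0.
\end{equation}
By \eqref{eq:H90}, the first shows that $K^M_a(L)\to H^a(E,Q(a))$ is onto for all $a\geq0$. The second shows that
$$
H^{a+1}(E,Q(a))=\kappa_a:=K^M_a(L^+)/NK^M_a(L),
$$
a group killed by $2$. Since $5^{2^{r-2}}-1$ has $2$-adic valuation $r$, there is also an exact sequence
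$$
0\longrightarrow Q\xrightarrow{\ \gamma-5\ }Q\longrightarrow M\longrightarrow0.
$$
Its boundary maps $\delta:H^a(E,M(a))\to\kappa_a$ are $K^M_*(E)$-linear and have image $\kappa_a^\Gamma$. For $a=q$, the kernel of $\delta$ is the image of $K^M_q(L)$, so it consists of decomposable classes.

\emph{Step 2.} Let $\zeta$ be a primitive $2^r$-th root of unity. Then $\lambda=1+\zeta$ is a uniformizer of $L$. Its norm and its trace to $L^+$ both equal the uniformizer $\varpi=2+\zeta+\zeta^{-1}$. Hence
\begin{equation}\label{eq:norm}
N(1+y\lambda)=1+(y+y^2)\varpi\qquad\text{for }y\in\OO_{L^+}.
\end{equation}
Let $U^j=1+\varpi^j\OO_{L^+}$. By \eqref{eq:norm} and Hensel's lemma, $U^2$ consists of norms. The group $(L^+)^\times$ is generated by the norm $\varpi$, by $E^\times$ and by $U^1$. As $L^+/E$ is a totally ramified $2$-extension, $\Gamma$ acts trivially on $U^1/U^2$. So it acts trivially on $\kappa_1$, and $\delta:H^1(E,M(1))\to\kappa_1$ is surjective.

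By the projection formula, a symbol vanishes in $\kappa_a$ if one of its entries is a norm. For nonzero $x,y\in\varpi\OO_{L^+}$ we have $1-xy\in U^2$, so the Steinberg relation
$$
\Big\{\frac{1-x}{1-xy},\frac{x(1-y)}{1-xy}\Big\}=0
$$
gives $\{1-x,1-y\}=0$ in $\kappa_2$. Thus $\kappa_q$ is generated by symbols with at most one entry outside $E^\times$. In other words,
$$
\kappa_q=\kappa_1\cdot K^M_{q-1}(E)=\delta\big(H^1(E,M(1))\cup K^M_{q-1}(E)\big).
$$
For $q\geq2$ the classes in parentheses are decomposable. Together with Step 1, this proves the first assertion.

\emph{Step 3.} Let $(q,n)=(1,0)$. If $v\in M$ is the element of order two, then $\delta(v)$ generates $\kappa_0=\Z/2$, because $Q^G=0$. Hence $\delta(v\cup(a))=a$ for all $a\in E^\times$. It remains to show that the image of $U^1$ in $\kappa_1$ lies in $\delta(H^1(k,\Z/2^r))$.

Consider the torus $\mathcal T=Q\otimes\Gm$. We have $Q(1)=\mathcal T[-1]$ and $\kappa_1=H^1(E,\mathcal T)$, and $\delta$ is induced by the embedding of $M(1)=\Z/2^r$ into $\mathcal T$ as the kernel of $\gamma-5$. By \eqref{eq:Q},
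$$
L^\times/(L^+)^\times\simeq\mathcal T(E)=\ker\big(N:L^\times\to(L^+)^\times\big),\qquad z\mapsto z/\iota z.
$$
The embedding sends $1$ to an element of order $2^r$ of the right hand side, which we may take to be $\zeta$. On the left hand side, this is the class of the uniformizer $\lambda$.

Let $E'$ be the maximal unramified extension of $E$, and put $L'=LE'$ and $L'^+=L^+E'$. By \eqref{eq:norm}, the elements of $U^1$ become norms over $E'$. So their classes lie in the subgroup $H^1(k,\mathcal T(E'))\subset H^1(E,\mathcal T)$. The valuation gives an exact sequence
$$
0\longrightarrow\OO_{L'}^\times/\OO_{L'^+}^\times\longrightarrow\mathcal T(E')\longrightarrow\Z/2\longrightarrow0.
$$
The first term has trivial $H^1(k,-)$, because $\Pic\OO_L=0$ and $\Br\OO_{L^+}\simeq\Br k\simeq\Br\OO_L$. So the second map in
$$
H^1(k,\Z/2^r)\xrightarrow{\ \delta\ }H^1(k,\mathcal T(E'))\longrightarrow H^1(k,\Z/2)
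$$
is injective. The composite is reduction modulo $2$, which is surjective because $k$ has characteristic $2$. Hence the first map is surjective, as we wanted.
\end{proof}

\begin{proposition}\label{prop:dvr}
The map $H^s(V)\to H^s(F)$ is injective, except possibly when all of the following hold: $\ell=p=2$, the ring $V$ is ramified, $E(\mu_{2^r})/E$ is not cyclic, and $s-n$ is even and positive.
\end{proposition}

\begin{proof}
Let first $\ell=p$ and $s\leq n+1$; here the argument is standard, cf.\ \cite{Gei04,Lud24}. The kernel of the tame symbol is generated by symbols of units. Moreover, $K^M_{n-1}/p^r=W_r\Omega^{n-1}_{\log}$ on fields of characteristic $p$ \cite[Corollary 2.8]{BK86}. So (S3) gives an exact triangle
$$
\Z/p^r(n)\longrightarrow\tau_{\leq n}\R j_*\mu_{p^r}^{\otimes n}\longrightarrow W_r\Omega^{n-1}_{k,\log}[-n],
$$
whose last term is supported at the closed point and is zero if $n=0$. In degree $s$, the cohomology of the middle term injects into $H^s(F)$, and in degree $n$ it equals $H^n(F)$. The last term has no cohomology in degrees $<n$. In degree $n$ its cohomology is $K^M_{n-1}(k)/p^r$, onto which $H^n(F)$ surjects by the tame symbol. Injectivity follows.

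If $\ell=p$ and $s\geq n+2$, then $H^s(V^h)=0$, because $\Z/p^r(n)$ lies in degrees $\leq n$ and $k$ has $p$-cohomological dimension at most one. If $\ell\neq p$, then $H^s(V^h)=H^s(k)\to H^s(E)$ is injective, as one sees by multiplying with a uniformizer and taking the residue; it is bijective in degree zero. In both cases \eqref{eq:MV} applies, and we may assume that $q=s-1\geq1$.

The Galois action on $\mu_{\ell^r}^{\otimes(n-q)}$ is cyclic if $E(\mu_{\ell^r})/E$ is cyclic. This is automatic if $\ell$ is odd, if $\ell\neq p$, or if $r\leq2$. The action is also cyclic if $n-q$ is even, since the squares in $(\Z/2^r)^\times$ form a cyclic group. In these cases we conclude by Lemmas \ref{lem:approx} and \ref{lem:cyclic}.

Otherwise $\ell=p=2$, $r\geq3$, the extension $E(\mu_{2^r})/E$ is not cyclic, and $s-n\geq2$ is even. In particular, $q=1$ forces $n=0$. If $V$ is unramified, we conclude by Lemmas \ref{lem:approx} and \ref{lem:two}.
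\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m=\ell^r$. We show that $\tau_{\geq s}\R\pi_*\Z/m(n)\to\ctau_{\geq s}\R\pi_*\Z/m(n)$ is an isomorphism. This can be checked on stalks, so it suffices to prove that $\rho$ is an isomorphism for all $i$ when $X$ is local.

If $X$ is defined over a field, then it is regular over the prime field. Theorem \ref{thm:defect} applies with this base, and $\N^s=0$ by definition.

Otherwise $X$ is regular over a discrete valuation ring $V_0$ of mixed characteristic, namely $\Z_{(p)}$ in case (a) and a local ring of $B$ in case (b). Let $V$ be the local ring of a smooth $V_0$-scheme at a generic point of its closed fibre. If $V_0$ is unramified, then so is $V$. If adjoining $\mu_{2^r}$ to $\Frac V_0^h$ gives a cyclic extension, then the same holds for $\Frac V^h$. Our assumptions therefore exclude the exception in Proposition \ref{prop:dvr}. By Theorem \ref{thm:defect}, $\N^s=0$ on all smooth $V_0$-schemes. By the limit argument in the proof of that theorem, $\N^s=0$ on $X$ as well. The exact sequence in Theorem \ref{thm:defect} now shows that $\rho$ is an isomorphism.
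\end{proof}

\section{Applications and examples}

\subsection{Gersten resolutions and cycle class maps}

\begin{proof}[Proof of Corollary \ref{cor:gersten}]
By Theorem \ref{thm:main}, the map $\rho$ is an isomorphism for all $i,s$ on every open subset of $X$. By Theorem \ref{thm:cousin}, the Gersten property holds at every point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motivic}]
We argue as in \cite[Section 5]{AS24}. Geisser's results \cite[Theorem 1.2, Proposition 3.6, Corollary 4.4]{Gei04}, together with \cite{Voe11}, give the following on $X$. The cycle complex $\Z(n)_{\zar}$ lies in degrees $\leq n$ and is isomorphic to $\tau_{\leq n+1}\R\pi_*\Z(n)_{\et}$, and the cone $C$ of $\Z(n)_{\zar}\to\R\pi_*\Z(n)_{\et}$ is torsion. Moreover, $\Z(n)_{\et}\otimes^{\mathbb L}\Z/m$ is our complex $\Z/m(n)$, by \cite[Theorems 1.2 and 1.3]{Gei04} and \cite{BM23}. Consequently,
$$
C\otimes^{\mathbb L}\Z/m\simeq\tau_{\geq n+1}\R\pi_*\Z/m(n),\qquad C\simeq C\otimes^{\mathbb L}\Q/\Z[-1]\simeq\big(\tau_{\geq n+1}\R\pi_*\Q/\Z(n)\big)[-1].
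$$
Both sequences follow from Theorem \ref{thm:main}(b) with $s=n+1$; for the second one, we pass to the colimit over $m$.
\end{proof}

\subsection{Pullbacks}

\begin{proof}[Proof of Corollary \ref{cor:pullback}]
Put $s=i-j$. In the first case, $H^i_{j,nr}(X,K)\simeq H^i(X_{\zar},M_X)$. The complex $M_X$ and the morphism $\R\pi_*K\to M_X$ are functorial for $B$-morphisms by \eqref{eq:M}. In the second case, Theorem \ref{thm:main}(a) allows us to use $\tau_{\geq s}\R\pi_*\Z/m(n)$ instead, which is functorial for all morphisms.
\end{proof}

\subsection{Two counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
In both cases $X$ is local. By \eqref{eq:stalk}, we need a nonzero class in $H^2(X,K)$ that vanishes at the generic point.

(a) The ring $V=\Z_{(2)}[\sqrt3]$ is the valuation ring of the unique place $v$ of $F=\Q(\sqrt3)$ above $2$. Since $H^2(V^h,\Z/8)=H^2(\F_2,\Z/8)=0$, we can use \eqref{eq:MV}. By local class field theory, $H^1(E,\Z/8)=\operatorname{Hom}(F_v^\times,\Z/8)$.

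A field of characteristic zero contains an eighth root of $16$ if and only if it contains a square root of $-1$, $2$ or $-2$. So $16$ is an eighth power in every completion of $F$ except $F_v=\Q_2(\sqrt3)$. Evaluation at $16$ is therefore a nonzero map $H^1(E,\Z/8)\to\Z/8$. It kills the image of $H^1(F,\Z/8)$ by global reciprocity. It kills the unramified characters because $v(16)=8$. Hence the cokernel in \eqref{eq:MV} is nonzero.

(b) Let $\Phi_p$ be the $p$-th cyclotomic polynomial, and let $X=\Spec R$ with
$$
R=\Z[x,y]_{(p,x,y)}\big/\big(\Phi_p(1+x)-y^p\big).
$$
As $\Phi_p(1+x)$ is the sum of $x^{p-1}$ and a unit multiple of $p$, the ring $R$ is regular and ramified, with parameters $x,y$. Let $\zeta$ be a primitive $p$-th root of unity and put $R'=R\otimes\Z[\zeta]$. This local ring is the hypersurface $\prod_{a=1}^{p-1}(1+x-\zeta^a)=y^p$ over $\Z[\zeta]$, and it is not regular. The ring $R'[1/p]$ is regular, and
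$$
R'/(\zeta-1)=\F_p[x,y]_{(x,y)}/(x^{p-1}-y^p)
$$
is a domain. Hence $R'$ is normal and $\Cl R'=\Pic R'[1/p]$.

The prime $\mathfrak p=(1+x-\zeta,y)$ has regular quotient $\Z_{(p)}[\zeta]$, so it is not principal. On the other hand, the divisor of $1+x-\zeta$ is $p\cdot\mathfrak p$. Thus $\Cl R'$ has an element of order $p$. This group is finitely generated, since class groups of normal schemes of finite type over $\Z$ are finitely generated (Roquette's theorem, see \cite{Kah06}). It follows that $D=\Pic(R'[1/p])/p$ is nonzero.

Let $\Delta=\operatorname{Gal}(\Q(\zeta)/\Q)$, a group of order prime to $p$. We can choose $n\geq3$ with $(D\otimes\mu_p^{\otimes(n-1)})^\Delta\neq0$. By the Kummer sequence, this is a subgroup of
$$
H^2(R'[1/p],\mu_p^{\otimes n})^\Delta=H^2(R[1/p],\mu_p^{\otimes n}).
$$
Its elements vanish over $\Frac R'$, and hence over $\Frac R$. Since $n\geq3$, the group on the right is $H^2(R,\Z/p(n))$ by (S3). This completes the proof.
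\end{proof}

\begin{thebibliography}{CTHK97}

\bibitem[AS24]{AS24} Th.~Alexandrou and S.~Schreieder, \emph{Truncated pushforwards and refined unramified cohomology}, arXiv preprint, 2024.

\bibitem[Ber94]{Ber94} V.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent.\ Math.\ \textbf{115} (1994), 539--571.

\bibitem[BL22]{BL22} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BM21]{BM21} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math.\ J.\ \textbf{170} (2021), 1899--1988.

\bibitem[BM23]{BM23} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math.\ Pi \textbf{11} (2023), e1.

\bibitem[BK86]{BK86} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ.\ Math.\ IH\'ES \textbf{63} (1986), 107--152.

\bibitem[BO74]{BO74} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{7} (1974), 181--201.

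\bibitem[Bon14]{Bon14} M.~Bondarko, \emph{On perverse homotopy $t$-structures, coniveau spectral sequences, cycle modules, and relative Gersten weight structures}, arXiv:1409.0525.

\bibitem[BK25]{BK25} T.~Bouis and A.~Kundu, \emph{Beilinson--Lichtenbaum phenomenon for motivic cohomology}, arXiv:2506.09910.

\bibitem[CTHK97]{CTHK97} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst.\ Commun.\ \textbf{16} (1997), 31--94.

\bibitem[CTS77]{CTS77} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{10} (1977), 175--229.

\bibitem[EM75]{EM75} S.~Endo and T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math.\ J.\ \textbf{56} (1975), 85--104.

\bibitem[Fel26]{Fel26} N.~Feld, \emph{Finite-coefficient Gersten injectivity fails in ramified mixed characteristic}, arXiv:2608.05005.

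\bibitem[Gab94]{Gab94} O.~Gabber, \emph{Gersten's conjecture for some complexes of vanishing cycles}, Manuscripta Math.\ \textbf{85} (1994), 323--343.

\bibitem[Gab04]{Gab04} O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[GT25]{GT25} I.~Gaidai-Turlov, \emph{The Bloch--Ogus theorem over DVR}, arXiv:2506.06892.

\bibitem[Gei04]{Gei04} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math.\ Z.\ \textbf{248} (2004), 773--794.

\bibitem[GL87]{GL87} H.~Gillet and M.~Levine, \emph{The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case}, J.\ Pure Appl.\ Algebra \textbf{46} (1987), 59--71.

\bibitem[HK20]{HK20} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J.\ Reine Angew.\ Math.\ \textbf{759} (2020), 265--289.

\bibitem[Kah93]{Kah93} B.~Kahn, \emph{Deux th\'eor\`emes de comparaison en cohomologie \'etale; applications}, Duke Math.\ J.\ \textbf{69} (1993), 137--165.

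\bibitem[Kah06]{Kah06} B.~Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull.\ Soc.\ Math.\ France \textbf{134} (2006), 395--415.

\bibitem[KZ23]{KZ23} K.~Kok and L.~Zhou, \emph{Higher Chow groups with finite coefficients and refined unramified cohomology}, arXiv:2303.05215.

\bibitem[L\"ud24]{Lud24} M.~L\"uders, \emph{The Gersten conjecture for $p$-adic \'etale Tate twists and the $p$-adic cycle class map}, arXiv:2403.11853.

\bibitem[Mer85]{Mer85} A.~Merkurjev, \emph{On the structure of the Brauer group of fields}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{49} (1985), 828--846.

\bibitem[Pan03]{Pan03} I.~Panin, \emph{The equicharacteristic case of the Gersten conjecture}, Proc.\ Steklov Inst.\ Math.\ \textbf{241} (2003), 154--163.

\bibitem[Sak20]{Sak20} M.~Sakagaito, \emph{On a generalized Brauer group in mixed characteristic cases}, arXiv:1710.11449.

\bibitem[Sat07]{Sat07} K.~Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{40} (2007), 519--588.

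\bibitem[SS19]{SS19} J.~Schmidt and F.~Strunk, \emph{A Bloch--Ogus theorem for henselian local rings in mixed characteristic}, arXiv:1904.02937.

\bibitem[Sch23]{Sch23} S.~Schreieder, \emph{Refined unramified cohomology of schemes}, Compos.\ Math.\ \textbf{159} (2023), 1466--1530.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Voe11]{Voe11} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann.\ of Math.\ \textbf{174} (2011), 401--438.

\bibitem[Vor79]{Vor79} T.~Vorst, \emph{Localization of the $K$-theory of polynomial extensions}, Math.\ Ann.\ \textbf{244} (1979), 33--53.

\bibitem[Wan48]{Wan48} S.~Wang, \emph{A counter-example to Grunwald's theorem}, Ann.\ of Math.\ \textbf{49} (1948), 1008--1009.

\end{thebibliography}
\end{document}
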